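\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\Gamma}
\newcommand{\Oo}{\mathfrak o}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title[Real places and actions on spheres and acyclic manifolds]{Real places and actions of arithmetic groups on homology spheres and acyclic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
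Let $\Oo_S$ be a ring of $S$-integers in a number field $k$, let $n\ge5$, and let $\G$ be $\SL(n,\Oo_S)$ or $\Sp(2n,\Oo_S)$, with $N=n$ or $2n$ respectively. We prove that if $\G$ acts non-trivially by homeomorphisms on a $\Z/2$-acyclic homology manifold of dimension less than $2N$, or on a generalized $\Z/2$-homology sphere of dimension less than $2N-1$, then the global fixed set has codimension exactly $N$ and $k$ has a real place. This determines, for every $k$ and $S$, the least dimension of a sphere or contractible manifold on which $\G$ can act non-trivially. For $n\ge 6$ we obtain the corresponding theorem over all commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

A real embedding of a number field $k$ makes the group $\SL(n,\Oo_S)$ act on $\R^n$ and on $\Sph^{n-1}$. If $k$ is totally imaginary, the obvious actions are on $\C^n$ and $\Sph^{2n-1}$. Bridson and Vogtmann \cite{BV} showed that for $n\geq 3$ the standard actions of $\SL(n,\Z)$ have the least dimension among its non-trivial actions on acyclic manifolds and homology spheres. Bridson, Grunewald and Vogtmann \cite{BGV} proved the same for $\Sp(2n,\Z)$, as did Zimmermann \cite{Z} for homology spheres. These theorems settle the following case of a question raised in \cite{BGV} whenever $k$ has a real place.

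\begin{question}
In which dimension do $\SL(n,\Oo_S)$ and $\Sp(2n,\Oo_S)$ first act non-trivially by homeomorphisms on a sphere or a Euclidean space?
\end{question}

For totally imaginary fields, Section 5 of \cite{BGV} leaves a factor of two between the upper and lower bounds. The gap is narrowed there only for $\SL(n,\Oo_S)$, and only if $k$ contains a root of unity of odd prime order $p$: the lower bound for Euclidean spaces is then $2n-2$, or $2n-4$ if $p$ divides $n$. Ye \cite{Ye} extended the theorems for $\SL(n,\Z)$ and $\Sp(2n,\Z)$ to elementary groups over general rings, with the same bounds as over $\Z$. The methods that Brown, Fisher and Hurtado developed for Zimmer's conjecture \cite{BFH} require differentiable actions on compact manifolds.

In this paper we answer the question for all $k$ and $S$ when $n\ge5$, by doubling the range of dimensions in which actions can be analysed. Let $\G$ be one of the two groups and let $N$ be the size of its matrices. We prove that \emph{if $\G$ acts non-trivially on a $\Z/2$-acyclic homology manifold of dimension less than $2N$, or a generalized $\Z/2$-homology sphere of dimension less than $2N-1$, then its fixed set has codimension $N$ and $k$ has a real place.} Thus for totally imaginary $k$ the smallest Euclidean space on which $\Sp(2n,\Oo_S)$ acts non-trivially is $\R^{4n}$, and for $\SL(n,\Oo_S)$ it is $\R^{2n}$. The theorem also says something over $\Z$: every action of $\Sp(2n,\Z)$ on $\R^d$ with $d<4n$, or on $\Sph^d$ with $2n\le d\le 4n-2$, has a global fixed point. If $n\ge 6$ then $\Oo_S$ can be replaced by any commutative ring $R$, and the conclusion becomes that $-1$ is not a sum of squares in $R$. We work with $\Z/2$ coefficients and $n\geq5$, so we do not recover the statements of \cite{BGV} for $\Z/3$ coefficients or smaller $n$.

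The proof has two parts. In the first, Smith theory shows that the diagonal involutions have fixed sets of the same codimensions as in the standard representation. This part builds on \cite{BV}, where the Borel formula, the two sides of a codimension one fixed set, and reduction modulo $2$ all appear; as in \cite{Ye}, commutator relations replace the normal subgroup theorem. In the second part we push a point off a fixed set with a unipotent matrix and record on which side it lands. The resulting signs behave like the signs of real linear forms, and this forces $R$ to be real. The analogy with arrangements of pseudospheres \cite{FL} guided this step, and the idea of extracting a field embedding from an ordering of a unipotent subgroup occurs in the work of Lifschitz and Morris on actions on the line \cite{LM}. One cannot expect to linearize the actions, in view of the exotic actions of $\SL(n,\Q)$ on $\Sph^{n-1}$ constructed by Gonen Cohen \cite{GC}.

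Section \ref{s:fix} contains the Smith theory. In Section \ref{s:general} we isolate the properties of a system of signs that make a ring real. We construct such systems for special linear groups in Section \ref{s:sl}. In Section \ref{s:sp} we do so for symplectic groups, where the fixed sets have even codimension and the two sides have to be built from double covers. The results are assembled in Theorem \ref{t:main} and Corollary \ref{c:arith}.

\section{The global fixed set}\label{s:fix}

\subsection{The groups}
Let $R$ be a commutative ring with $1$ and write $[n]=\{1,\dots,n\}$. In the \emph{linear case}, $N=n$ and $\G={\rm E}(n,R)$ is generated by the elementary matrices $e_{ij}(c)$, $c\in R$. The standard basis of $R^n$ is $\eps_1,\dots,\eps_n$.

In the \emph{symplectic case}, $N=2n$ and $R^{2n}$ is the orthogonal sum of planes $P_i$ with bases $a_i,b_i$, where $\omega(a_i,b_i)=1$. For $\omega(v,w)=0$ and $c\in R$ define
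$$T(v,w)\colon y\mapsto y+\omega(y,v)w+\omega(y,w)v,\qquad \tau_v(c)\colon y\mapsto y+c\,\omega(y,v)v .$$
The group $\G={\rm Ep}(2n,R)$ is generated by the $\tau_v(c)$ and $T(v,cw)$, where $v,w$ are basis vectors from different planes. For symplectic $\gamma$ we have $\gamma T(v,w)\gamma^{-1}=T(\gamma v,\gamma w)$, and
\begin{equation}\label{e:rel}
T(v,w)T(v,w')=T(v,w+w')\,\tau_v(\omega(w',w)),\qquad \tau_{v+w}(c)=\tau_v(c)\tau_w(c)T(v,cw).
\end{equation}
For $n\ge3$, the usual commutator relations show that $\G$ is normally generated by $e_{1n}(1)$, respectively $T(a_1,a_3)$. If moreover $R=\Oo_S$, then $\G$ is $\SL(n,\Oo_S)$, respectively $\Sp(2n,\Oo_S)$ \cite{BMS}.

For $A\subset[n]$, let $\G_A$ be generated by those generators that involve only the coordinates (or planes) indexed by $A$. In the symplectic case, \eqref{e:rel} shows that for $A\neq\emptyset$ and $l\notin A$,
\begin{equation}\label{e:gen}
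\G_{A\cup\{l\}}=\langle\, \G_A,\ T(a_i,v),\ T(b_i,v)\ :\ i\in A,\ v\in P_l\,\rangle .
\end{equation}

Whenever $\G$ acts on a space, so does $\SL(n,\Z)$, respectively $\Sp(2n,\Z)$, via $\Z\to R$. Let $D$ be the group of diagonal matrices in this integral group, and $D_A$ the subgroup supported on $A$. We write $t_{ij}\in D$ for the element that is $-1$ exactly in positions $i$ and $j$, and in the symplectic case $t_i$ for the element that is $-1$ exactly on $P_i$. For $I\subset[n]$, the character $\chi_I$ of $D$ is the product of the signs in the positions $i\in I$. In the linear case $\chi_I=\chi_{[n]\sm I}$. The \emph{quarter-turns} are $\theta_{ij}=e_{ij}(1)e_{ji}(-1)e_{ij}(1)$ in the linear case, and $\theta_i\colon a_i\mapsto b_i\mapsto-a_i$ in the symplectic case. Their squares are $t_{ij}$ and $t_i$.

\subsection{Smith theory}
All actions are by homeomorphisms, and cohomology is sheaf cohomology with $\Z/2$ coefficients. Homology manifolds and generalized spheres over $\Z/2$ are defined as in \cite[Section 4]{BV}; we take them to be second countable and locally connected. We abbreviate ``$\Z/2$-acyclic homology manifold over $\Z/2$'' to \emph{acyclic manifold}. The following facts are classical.

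\begin{theorem}\label{t:smith}
Let $X$ be an acyclic manifold.
\begin{enumerate}
\item The fixed set $X^H$ of a finite $2$-group $H$ is an acyclic manifold. In particular it is non-empty and connected.
\item If a proper closed subset $Y\subset X$ is an acyclic manifold, then it has codimension $c\ge1$ and $X\sm Y$ has the cohomology of $\Sph^{c-1}$.
\item An involution whose fixed set has codimension $1$ interchanges the two components of the complement.
\item (Borel formula.) Let an elementary abelian $2$-group $E$ act on $X$, and for each character $\chi\neq1$ put $m(\chi)=\dim X^{\ker\chi}-\dim X^E$. For each $H\le E$, the difference $\dim X^H-\dim X^E$ is the sum of the $m(\chi)$ with $\chi|_H=1$.
\end{enumerate}
\end{theorem}

For (1) and (3) see \cite[Section 4]{BV}. Item (2) is invariance of domain together with Poincar\'e duality \cite[Chapter V]{Bredon}. Item (4) is the formula of \cite[Chapter XIII, Theorem 4.3]{Borel} for the action of $E/H$ on $X^H$. We shall also use two standard consequences of the Gysin sequence.

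\begin{lemma}\label{l:gysin}
Let $X$ be an acyclic manifold.
\begin{enumerate}
\item If $g$ is a homeomorphism with $g^4=1$, then $X^{g^2}$ has even codimension.
\item Let $U$ be the complement in $X$ of a closed acyclic submanifold of codimension $2$. Any lift of a free involution of $U$ to the unique connected double cover of $U$ has square equal to the non-trivial deck transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a non-trivial cyclic $2$-group $H$ acts freely on the complement $U$ of an acyclic submanifold of codimension $c\ge2$. The spectral sequence of $U\to U/H$ has two rows, and its differential is multiplication by a class $e\in H^c(H)$. Since $U/H$ is finite dimensional, $e$ is not nilpotent. For $H=\Z/4$ this forces $c$ to be even. Codimension $1$ is excluded in (1) because $g^2$ cannot interchange two components. In (2), the fact that $e\neq0$ means that the double cover does not descend to $U/H$, so no lift is an involution.
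\end{proof}

\subsection{Multiplicities}

\begin{lemma}\label{l:small}
Let $n\geq3$ and suppose that $\G$ acts non-trivially on an acyclic manifold, with $t_{12}$ acting trivially. Then the image of $\G$ contains a finite $2$-group whose fixed set has codimension at least $2^{n-1}-1$ in the linear case, and at least $2^n-1$ in the symplectic case.
\end{lemma}

\begin{proof}
In the linear case $t_{12}$ inverts $e_{13}(1)$, so $e_{13}(2)$ and its conjugates act trivially. Thus $\langle e_{in}(1):i<n\rangle$ acts through $E=(\Z/2)^{n-1}$. It acts non-trivially because it normally generates $\G$, so some $m(\chi)$ is positive. Conjugation by $\SL(n-1,\Z)$ permutes the non-trivial characters of $E$ transitively, and the Borel formula applies.

In the symplectic case the $T(a_i,a_j)$, $i\le j$, generate a copy of ${\rm Sym}^2(\Z^n)$. This group is generated by the $\GL(n,\Z)$-conjugates of $T(a_1,a_3)$, which $t_{12}$ inverts. So it acts non-trivially through $E={\rm Sym}^2(\Z^n)\otimes\F_2$. The characters of $E$ are the symmetric bilinear forms $\beta$ on $\F_2^n$, and it suffices to see that each $\beta\neq0$ has at least $2^n-1$ translates under $\GL(n,\F_2)$. If $\beta$ is not alternating, the non-zero linear form $x\mapsto\beta(x,x)$ already has that many. If $\beta$ is degenerate, its radical does. Otherwise $n\geq4$ is even, and the non-degenerate alternating forms make up one orbit, of size at least $2^{n-2}(2^{n-1}-1)$.
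\end{proof}

\begin{theorem}\label{t:fix}
Let $n\ge5$ and let $\G$ act non-trivially on an acyclic manifold $X$ with $\dim X<2N$. Then $m(\chi_{\{i\}})=N/n$ for each $i$, and $m(\chi)=0$ for every other non-trivial character of $D$. Moreover $X^\G=X^D$, so $X^\G$ is an acyclic manifold of codimension $N$.
\end{theorem}

\begin{proof}
Conjugating by signed permutation matrices, we see that $m(\chi_I)=m_{|I|}$ depends only on $|I|$. The sum of all the $m(\chi)$ is less than $2N$. We claim that $m_j=0$ for $2\le j\le n-2$.

In the linear case there are $\binom nj$ characters with $|I|=j$, or half as many if $n=2j$. This number is at least $2n$ unless $(n,j)=(6,3)$, when it is $10$. In that case $\theta_{12}\theta_{34}\theta_{56}$ preserves the fixed set of $\ker\chi_{\{1,3,5\}}$, on which its square $-I$ fixes exactly $X^D$. So $m_3$ is even by Lemma \ref{l:gysin}, and hence zero. In the symplectic case the action of $\theta_i$ on $X^{\ker\chi_I}$, for $i\in I$, shows that every $m_j$ is even, and $2\binom nj\ge 4n$ in the stated range. This proves the claim.

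Let $D_0=\ker\chi_{[n]}$, which is $D$ in the linear case. The group $\G_{\{i,j\}}$ centralizes $H=D_0\cap\ker\chi_{\{i,j\}}$, and $X^H=X^{D_0}$ by the Borel formula because $m_2=m_{n-2}=0$. The groups $\G_{\{i,j\}}$ generate $\G$, so $\G$ preserves $X^{D_0}$. There $t_{12}$ acts trivially. Since $2n\le 2^{n-1}-1$ and $4n\le2^n-1$, Lemma \ref{l:small} shows that $\G$ acts trivially on $X^{D_0}$. Hence $X^\G=X^D=X^{D_0}$.

In the symplectic case it follows that $m_n=0$. Suppose $m_{n-1}\ne0$. Then $m_{n-1}=2$ and $m_1=0$. By the Borel formula, $X^\G$ has codimension $2$ in $X^{t_n}$, and $t_{12}$ acts trivially on $X^{t_n}$ while $t_1$ does not. This contradicts Lemma \ref{l:small} for the action of $\G_{[n-1]}$ on $X^{t_n}$.

In both cases, then, $X^\G$ has codimension $nm_1$, and $0<nm_1<2N$. As $m_1$ is even in the symplectic case, $m_1=N/n$.
\end{proof}

\subsection{Coordinate subspaces}
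Keep the hypotheses of Theorem \ref{t:fix} and put $F=X^\G$. For $B\subset[n]$ with $|B|\le n-2$, let $X_B$ be the fixed set of $D_{[n]\sm B}$. It contains $F$ with codimension $|B|N/n$. We write $X_i$ for $X_{\{i\}}$.

\begin{lemma}\label{l:block}
\begin{enumerate}
\item Each quarter-turn has the same fixed set as its square.
\item If $[n]=A\sqcup B$ with $|A|\ge3\ge|B|$, then $X_B$ is the fixed set of $\G_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2), postponing the linear case with $|A|=3$. For $i,j\in A$, the group $\G_{\{i,j\}}$ centralizes $H=D_A\cap\ker\chi_{\{i,j\}}$. No $\chi_{\{l\}}$ with $l\in A$ is trivial on $H$, so $X^H=X_B$. Thus $\G_A$ acts on $X_B$, with $D_A$ acting trivially. It fixes $F$, which has codimension at most $6$, so it acts trivially by Lemma \ref{l:small}.

Next let $\theta$ be a quarter-turn supported on $I\subset[n]$. The group $D$ normalizes $\langle\theta\rangle$, so it acts on $X^\theta$. We have just shown that $X_l\subset X^\theta$ for $l\notin I$. The Borel formula for $X^\theta$ gives $\dim X^\theta\ge\dim F+(n-|I|)N/n=\dim X^{\theta^2}$, which proves (1).

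Finally, consider the linear case with $A=\{1,2,3\}$, say, and let $H\le\G_A$ be the pointwise stabilizer of $X_B$. By (1), $H$ contains the normal closure of $\theta_{ij}$ in $\G_{\{i,j\}}$ for all $i,j\in A$. Since $\theta_{ij}$ conjugates $e_{ij}(c)$ to $e_{ji}(-c)$, it contains $e_{ij}(3)$ and $f_{ij}(c)=e_{ij}(c)e_{ji}(c)$. So it contains
$$g=f_{21}(1)^{-1}f_{32}(1)^{-1}f_{31}(1)f_{21}(1)=\begin{pmatrix}1&-1&4\\0&2&-3\\0&-1&2\end{pmatrix},$$
hence $g^{-1}t_{23}gt_{23}=e_{12}(2)e_{13}(-8)$ and, after conjugation by $\theta_{23}^{\pm1}$, also $e_{12}(8)e_{13}(2)$. The vectors $(2,-8)$ and $(8,2)$ are independent modulo $3$, so $H$ contains $e_{12}(1)$ and therefore every $e_{ij}(1)$. Now $f_{12}(c)e_{23}(1)f_{12}(c)^{-1}=e_{13}(c)e_{23}(1)$ shows that $H=\G_A$.
\end{proof}

\section{A General Argument}\label{s:general}

A \emph{sign function} on a space $C$ is a map $f\colon C\to\{-1,0,1\}$ for which $f^{-1}(1)$ and $f^{-1}(-1)$ are open. If it takes both non-zero values on a connected set, then it has a zero in that set.

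\begin{lemma}\label{l:three}
Let $f_1,f_2,f_3$ be sign functions with no common zero on a connected space. Suppose that wherever one of them vanishes, the other two are opposite. Then the set where $f_1=f_2=f_3=1$ is either empty or the whole space.
\end{lemma}

\begin{proof}
The set is open. At a point of its closure all $f_i\ge0$, so if one vanished then all would. Hence the set is closed.
\end{proof}

A \emph{sign system} on $C$, indexed by an $R$-module $M$, is a family of sign functions $s_v$, $v\in M$, with the following properties.

\begin{enumerate}
\item {\bf Oddness.} $s_{-v}=-s_v$.
\item {\bf Linear Vanishing.} If $s_v(x)=0$, then $s_{w+cv}(x)=s_w(x)$ for all $w\in M$ and $c\in R$.
\end{enumerate}

Thus $K_x=\{v:s_v(x)=0\}$ is a submodule. We call $v$ \emph{positive} at $x$ if $s_v(x)=1$. A \emph{triangle} at $x$ is a triple of positive vectors with sum $0$, and the system is \emph{additive} at $x$ if there are no triangles at $x$. If $u+v+w=0$, then wherever one of $s_u,s_v,s_w$ vanishes the other two are opposite. In particular, provided that $(u,v,-u-v)$ is not a triangle at $x$,
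\begin{equation}\label{e:add}
s_u(x)=1,\ s_v(x)\ge0\quad\Longrightarrow\quad s_{u+v}(x)=1 .
\end{equation}

\begin{proposition}\label{p:real}
Let $C$ be a connected, locally connected, metrizable space with a sign system indexed by $R^2$. Assume that $K_x\neq R^2$ for all $x$, and that there are linearly independent $v_1,v_2\in\Z^2$ such that each of $s_{v_1},s_{v_2}$ has a zero. Assume also that either
\begin{itemize}
\item[(A)] the system is additive at every point, or
\item[(B)] $R=\Oo_S$ and no single triple is a triangle at every point of $C$.
\end{itemize}
Then $-1$ is not a sum of squares in $R$.
\end{proposition}

\begin{proof}
Let $L\subset R^2$ be a finitely generated additive subgroup containing the standard basis. A \emph{leading form} on $L$ at $x$ is a non-zero homomorphism $L\to\R$ that is non-negative on the vectors positive at $x$.

\smallskip
\emph{Step 1: leading forms exist.} If there is none at $x$, the positive vectors of $L$ generate $L\otimes\R$ as a convex cone. Given positive $p,q\in L$, we can then write $-p-q$ as a non-negative rational combination of positive vectors. Clearing denominators and torsion, we obtain a finite list of positive vectors, including $p$ and $q$, with sum $0$. Since $K_x\neq R^2$, there are positive vectors in $L$, so in case (A) this contradicts \eqref{e:add}.

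Consider case (B), and let $k$ be the field of fractions of $R$. If $u,v$ is a basis of $\Z^2$, then $s_u$ and $s_v$ have no common zero, so \eqref{e:add} holds for $u,v$ everywhere by Lemma \ref{l:three}. It follows that at each $x$ there is a basis $p,q$ of $\Z^2$ consisting of positive vectors, and that $p+jq$ and $q+jp$ are positive for all $j\ge0$. If $K_x$ spanned $k^2$, it would contain $m\Z^2$ for some $m\geq 1$. Taking $j=m-1$ would then make both $p-q$ and $q-p$ positive. So each $K_x$ lies in a $k$-line, and Lemma \ref{l:three} now gives \eqref{e:add} for all $k$-independent $u,v$.

Since $p$ and $q$ are independent, it suffices to show that every list of positive vectors with sum $0$ lies in a $k$-line. In a shortest counterexample, replace two independent terms $u,v$ by the positive vector $u+v$. The new list lies in the line $k(u+v)$, which does not contain $u$. Adding the remaining terms to $u$ one at a time and using \eqref{e:add}, we find that $-v$ is positive, a contradiction.

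\smallskip
\emph{Step 2: leading forms vary continuously.} Let $\ell$ be a leading form at $x$. If $v\in K_x\cap L$ and $p\in L$ is positive, then $p+jv$ is positive for all $j\in\Z$, so $\ell(v)=0$. Hence $\ell(v)>0$ implies $s_v(x)=1$, and it follows that $\ell$ is unique up to a positive scalar. Fix a Euclidean norm on $L\otimes\R$ and let $\ell_x$ be the leading form of norm $1$. If $x_i\to x$, a vector positive at $x$ is eventually positive at $x_i$, so every limit point of $(\ell_{x_i})$ is a leading form at $x$. Thus $x\mapsto\ell_x$ is continuous.

\smallskip
\emph{Step 3: leading forms respect multiplication.} Suppose that $c_0^2+\dots+c_r^2=0$ in $R$, with $c_0=1$. Let $A$ be the additive group generated by the $c_i$, and $A'$ that generated by the $c_ic_j$. Let $\ell_x$ and $\ell'_x$ be the normalized leading forms on $L=A\oplus A$ and $L'=A'\oplus A'$. If $\ell_x$ were independent of $x$, it would vanish on $Av_1+Av_2$, which has finite index in $L$. As $C$ is connected, we can therefore fix a point $x$ at which $y\mapsto \ell_y$ is not locally constant. We claim that
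$$\ell_x(\xi)=0\quad\Longrightarrow\quad\ell'_x(c\xi)=0\qquad(\xi\in L\otimes\R,\ c\in A).$$

Choose connected neighbourhoods $C_i$ shrinking to $x$, and $y_i\in C_i$ with $\ell_{y_i}\neq\pm\ell_x$. The hyperplanes $\ker(\ell_x+\ell_{y_i})$ converge to $\ker\ell_x$, and each lies in the closure of the open set where $\ell_x$ and $\ell_{y_i}$ have opposite signs. So there are $\xi_i\in L\otimes\Q$ with $\xi_i\to\xi$ and $\ell_x(\xi_i)\ell_{y_i}(\xi_i)<0$. Let $w_i\in L$ represent a positive multiple of $\xi_i$. Then $s_{w_i}$ takes both signs on $C_i$, so it vanishes at some $z_i\in C_i$. Since $K_{z_i}$ is a submodule, it contains $cw_i$. Hence $\ell'_{z_i}(c\xi_i)=0$, and the claim follows by continuity.

By the claim there is a homomorphism $\mu\colon A\to\R$ with $\ell'_x(c\xi)=\mu(c)\ell_x(\xi)$. The groups $c_iL$ generate $L'$, so $\mu\ne0$. If $\eps$ is a standard basis vector, then
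$$\mu(c)\ell_x(c'\eps)=\ell'_x(cc'\eps)=\mu(c')\ell_x(c\eps)\qquad(c,c'\in A),$$
so $\ell_x(c\eps)=\lambda\mu(c)$ for a constant $\lambda$. Since $\ell_x\neq0$, we may choose $\eps$ with $\lambda\neq0$. But then
$0=\ell'_x\big(\sum c_i^2\eps\big)=\lambda\sum\mu(c_i)^2\neq0$.
\end{proof}

\section{Special linear groups}\label{s:sl}

In this section $\G={\rm E}(n,R)$ acts on $X$ as in Theorem \ref{t:fix}.

\subsection{Sides}
Suppose that an involution $r$ of an acyclic manifold has a fixed set of codimension $1$. A \emph{side function} for $r$ is a sign function $h$ that vanishes on the fixed set and takes the values $1$ and $-1$ on the two complementary components. Then $h\circ r=-h$. If $\gamma$ commutes with $r$, then $h\circ\gamma=\pm h$, and the sign is $+$ if $\gamma$ fixes a point that $r$ moves.

Put $p=3$ if $n=5$, and $p=4$ if $n\ge6$. Consider
$$Y_0=X_{[p-2]}\ \subset\ Y=X_{[p-1]}\ \subset\ Z=X_{[p]} .$$
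Each has codimension $1$ in the next, and $Y$ is the fixed set of $r=t_{pn}$ on $Z$. Let $h$ be a side function for $r$ on $Z$. For a row vector $\phi\in R^{p-1}\subset R^n$, the matrix $u_\phi=I+\eps_p\phi$ commutes with $D_{[n]\sm[p]}$, so it preserves $Z$. Define
$$s_\phi(x)=h(u_\phi x)\qquad(x\in Y).$$
Oddness holds because $ru_\phi r=u_{-\phi}$.

Suppose that $s_\phi(x)=0$. By Lemma \ref{l:block}, each $\gamma\in\G_{\{p,\dots,n\}}$ fixes both $x$ and $u_\phi x$, so $(I+(\gamma\eps_p)\phi)x=u_\phi x$. Taking $\gamma\eps_p=\eps_p+\eps_n$, we find that $I+\eps_n\phi$ fixes $x$. So does its conjugate $I+(\eps_n+c\eps_p)\phi$, and hence so does $u_{c\phi}$, for every $c\in R$. Therefore the $s_\phi$ form a sign system on $Y$, with $K_x=\{\phi:u_\phi x=x\}$.

\begin{lemma}\label{l:sladd}
This system is additive at every point of $Y_0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the matrix that interchanges $\eps_{p-1}$ and $\eps_p$ and negates $\eps_n$. Put $r'=\pi r\pi$, $\rho=r\pi r$ and $z=rr'=\pi\rho$. These involutions act on $Z$ and fix $Y_0$ pointwise, and $Z^z=Y_0$ by the Borel formula. As $\pi$ and $\rho$ are conjugate, the Borel formula for $\langle\pi,\rho\rangle$ shows that $Z^\pi$ and $Z^\rho$ have codimension $1$. Let $g$ be a side function for $\rho$, and put $h'=h\circ\pi$.

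We have $g\circ\pi=g$ and $h\circ r'=h$, so $g$ and $h$ both change sign under $z$. Neither vanishes on $Z^{r'}\sm Y_0$, whose two components are interchanged by $z$. So we may choose $g$ with $g=h$ on $Z^{r'}$, the zero set of $h'$. Applying $\pi$, we get $g=h'$ on the zero set of $h$. On the zero set of $g$ we have $h'=h\circ z=-h$. Lemma \ref{l:three}, applied to $h,h',-g$ on the connected space $Z\sm Y_0$, now shows that
\begin{equation}\label{e:quadrant}
h(y)=h'(y)=1\quad\Longrightarrow\quad g(y)\ne-1 .
\end{equation}

Let $x\in Y_0$ and suppose that $s_\phi(x)=s_\psi(x)=1$. Since $e_{p,p-1}(1)$ fixes $x$, we may assume that $\phi,\psi\in R^{p-2}$. Put $u'_\psi=\pi u_\psi\pi=I+\eps_{p-1}\psi$ and $y=u'_\psi u_\phi x$. The matrices $u'_\psi$ and $u'_\phi$ commute with $r$ and fix $X_p$ pointwise, so they preserve $h$. Hence $h(y)=s_\phi(x)=1$, and $h'(y)=h(u'_\phi u_\psi x)=s_\psi(x)=1$.

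The matrix $w=u'_\psi u_{-\psi}$ commutes with $\rho$, so $g\circ w=\pm g$. The points $u_\psi x$ and $u_{\phi+\psi}x$ lie in $Z^{r'}$, where $g=h$. Since $wu_\psi x=\pi u_\psi x$, we have $g(wu_\psi x)=g(u_\psi x)=1$, so the sign is $+$. Therefore
$$s_{\phi+\psi}(x)=g(u_{\phi+\psi}x)=g(wu_{\phi+\psi}x)=g(y),$$
which is not $-1$, by \eqref{e:quadrant}.
\end{proof}

\subsection{The action and its dual}
The functions $s_\phi$ may all be zero, as happens for the dual of the standard representation. So we also consider the \emph{dual action}, obtained by composing with $\gamma\mapsto{}^t\gamma^{-1}$. It has the same subspaces $X_B$.

\begin{proposition}\label{p:sl}
If $n\ge6$, or if $n=5$ and $R=\Oo_S$, then $-1$ is not a sum of squares in $R$.
\end{proposition}

\begin{proof}
Restrict the sign system to $\Pi=X_{\{1,2\}}$ and to $\phi\in R^2$. Note that $\Pi=Y_0$ if $n\ge6$, while $\Pi=Y$ if $n=5$. Let $O\subset\Pi$ be the open set where $K_x\neq R^2$, and let $O^*$ be the corresponding set for the dual action. Since $\G_{\{3,\dots,n\}}$ fixes $\Pi$, a point of $\Pi\sm O$ is fixed by every $e_{ji}(c)$ with $i\le2<j$. Likewise a point of $\Pi\sm O^*$ is fixed by their transposes. Together these matrices generate $\G$, so $O\cup O^*\supset\Pi\sm F$.

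The subspace $X_1$ separates $\Pi$. The involution $t_{23}$ interchanges its sides and $t_{13}$, which fixes $X_2$, preserves them; so $t_{12}$ interchanges them. The matrix $\alpha=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)\in\G_{\{1,2\}}$ preserves $\Pi$ and commutes with $t_{12}$. Hence $t_{12}$ interchanges the sides of $\alpha^jX_1$ for every $j\in\Z$.

The space $\Pi\sm F$ is connected, locally connected and locally compact, so it has a compact connected subset containing a pair of points $x,t_{12}x$. This subset meets every $\alpha^jX_1$, and it is covered by finitely many components of $O$ and $O^*$. One of these components, $C$ say, therefore meets $\alpha^iX_1$ and $\alpha^jX_1$ for some $i\ne j$. Since $\alpha$ is symmetric, we may pass to the dual action if necessary and assume that $C\subset O$.

The matrix $u_{(0,1)}$ fixes $X_1$, so $s_\phi$ vanishes on $\alpha^jX_1$ for $\phi=(0,1)\alpha^{-j}$, and similarly for $i$. These two integer vectors are independent, because no non-trivial power of $\alpha$ has a rational eigenvector.

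If $n\ge6$, then condition (A) of Proposition \ref{p:real} holds on $C$ by Lemma \ref{l:sladd}. If $n=5$, that lemma gives additivity on $X_1$. As $\alpha$ commutes with $r$, we have $s_\phi(\alpha x)=\pm s_{\phi\alpha}(x)$, with a sign independent of $\phi$. So the system is additive on $\alpha^jX_1$, hence at some point of $C$, and (B) holds.
\end{proof}

\section{Symplectic groups}\label{s:sp}

Now let $\G={\rm Ep}(2n,R)$ act on $X$ as in Theorem \ref{t:fix}. Put $B=\{n\}$ if $n=5$, and $B=\{n-1,n\}$ if $n\ge6$. Let $A=[n]\sm B$, so $A\supset\{1,2,3,4\}$. Let $W$ be the symplectic lattice over $\Z$ with basis $a_i,b_i$ $(i\in A)$, and let $W_i=\Z a_i+\Z b_i$. The group $G=\Sp(W)$ acts on $X$ through $\G_A$; let $z\in G$ be $-1$. By Lemma \ref{l:block} and the Borel formula, $Y=X_B$ is the fixed set of each of $\G_A$, $G$ and $z$.

\subsection{Two planes with a common line}
Consider the following elements of $G$:
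$$J=\theta_1\theta_2^{-1}\theta_3\prod_{i\in A,\ i\ge4}\theta_i,\qquad J'=Jt_2t_3 .$$
Both have square $z$. Put $e=a_1+a_2+a_3$. The hyperbolic planes
$$Q=\langle e,\ b_1-b_2+b_3\rangle,\qquad Q'=\langle e,\ b_1+b_2-b_3\rangle$$
of $W$ are invariant under $J$ and $J'$ respectively. Let $Z_Q$ and $Z_{Q'}$ be the fixed sets in $X$ of their pointwise stabilizers in $G$. Since $G$ is transitive on hyperbolic planes, Lemma \ref{l:block} shows that these sets are $G$-translates of $X_{B\cup\{1\}}$. So they are acyclic manifolds containing $Y$ with codimension $2$. Put $U_i=X\sm X^{t_i}$.

\begin{lemma}\label{l:disjoint}
The sets $Z_Q\sm Y$ and $Z_{Q'}\sm Y$ are contained in $U_1\cap U_2$.
\end{lemma}

\begin{proof}
We treat $Q$; the proof for $Q'$ is the same. Suppose that $x\in Z_Q$ is fixed by $t_i$, with $i=1$ or $2$. By Lemma \ref{l:block}, $x$ is fixed by each $\Sp(W_i)$-conjugate $\theta$ of $\theta_i$. It is also fixed by $\Sp(W_4)$. Let $W_0=W_4^\perp\subset W$, and let $\Lambda$ be the set of $w\in W_0$ for which $T(a_4,w)$ and $T(b_4,w)$ fix $x$. By \eqref{e:rel}, $\Lambda$ is a subgroup. It contains $W_0\cap Q^\perp$ and is invariant under each $\theta$.

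For $l=1,2,3$ the pairing between $W_l$ and $Q$ is unimodular, so $W_0=W_l\oplus(W_0\cap Q^\perp)$. The case $l=3$ shows that $\Lambda$ projects onto $W_i$. So $\Lambda$ contains every $(\theta-1)W_i$. In particular it contains the $\Sp(W_i)$-orbit of $b_i-a_i$, and hence $W_i$. The case $l=i$ now gives $\Lambda=W_0$. By \eqref{e:gen}, applied over $\Z$, the point $x$ is fixed by $t_l$ for all $l\in A$. So $x\in Y$.
\end{proof}

In the standard representation, $Z_Q\cap Z_{Q'}=Y\oplus\R e$. In general we do not know that this intersection is a homology manifold, but we can still show that $Y$ has two sides in it.

\begin{lemma}\label{l:cover}
There is a sign function $h$ on $Z_Q\cap Z_{Q'}$ with zero set $Y$, such that $h\circ z=-h$ and $h\circ\gamma=\pm h$ for each $\gamma\in\G_B$.
\end{lemma}

\begin{proof}
Each of $U_1$, $U_2$, $Z_Q\sm Y$ and $Z_{Q'}\sm Y$ has the cohomology of a circle, and $z$ acts freely on each. Let $E_i\to U_i$ be the connected double cover. Let $E$ be the double cover of $U_1\cap U_2$ obtained from the fibre product of $E_1$ and $E_2$ by dividing out the diagonal deck transformation. We write $\delta$ for the non-trivial deck transformation of any of these covers. A homeomorphism preserving $U_1$ and $U_2$ lifts to $E_1$ and $E_2$, and a choice of such lifts determines a lift to $E$.

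By Lemma \ref{l:gysin}, the lifts of $z$ to $E_i$ have square $\delta$. On a trivial double cover of a connected space, every lift of an involution is an involution. So both $E_1$ and $E_2$ restrict to the non-zero class in $H^1(Z_Q\sm Y)=\Z/2$. The class of $E$ is their sum, so $E$ has a section $\sigma$ over $Z_Q\sm Y$. Likewise it has a section $\sigma'$ over $Z_{Q'}\sm Y$. Define $h$ to be $0$ on $Y$, $1$ where $\sigma=\sigma'$, and $-1$ elsewhere. This is a sign function. Each $\gamma\in\G_B$ commutes with $G$, so a lift of $\gamma$ takes $\sigma$ to $\sigma$ or $\delta\sigma$, and $\sigma'$ to $\sigma'$ or $\delta\sigma'$. Hence $h\circ\gamma=\pm h$.

On each $E_i$ choose lifts $\tilde J$ of $J$ and $\kappa$ of $\theta_2\theta_3$. They commute up to $\delta$, so $\kappa^2$ commutes with $\tilde J$. Thus $\tilde J'=\tilde J\kappa^2$ is a lift of $J'$, with square $\tilde J^2\kappa^4$. Now $\kappa^2$ lifts $t_2t_3$. This involution fixes the points of $X_1\sm F\subset U_1$, so $\kappa^4=1$ on $E_1$. On the other hand, it acts freely on $U_2$, because $X^{t_2t_3}=X^{t_2}\cap X^{t_3}$ by the Borel formula. So $\kappa^4=\delta$ on $E_2$, by Lemma \ref{l:gysin}. It follows that
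$$(\tilde J')^2=\delta\tilde J^2\quad\text{on }E .$$

Since $J$ preserves $Z_Q\sm Y$, its lift $\tilde J$ permutes the two sections of $E$ over this set, and so $\tilde J^2\sigma(x)=\sigma(zx)$. In the same way $(\tilde J')^2\sigma'(x)=\sigma'(zx)$. Therefore $h(zx)=-h(x)$.
\end{proof}

\subsection{The sign system}
Let $V=\bigoplus_{l\in B}P_l\subset R^{2n}$. For $v\in V$, the element $u_v=T(e,v)\in\G$ commutes with the stabilizer of $e$ in $G$. Hence it maps $Y$ into $Z_Q\cap Z_{Q'}$, and we can define
$$s_v(x)=h(u_vx)\qquad(x\in Y).$$
Oddness holds because $zu_vz=u_{-v}$. Since $\tau_e(c)\in\G_A$, the relation \eqref{e:rel} gives $u_vu_wx=u_{v+w}x$ for $x\in Y$.

Suppose that $s_v(x)=0$. Then each $\gamma\in\G_A$ fixes $x$ and $u_vx$, so $T(\gamma e,v)x=u_vx$. The map $w\mapsto T(w,v)$ is a homomorphism on the span of the $a_i$, $i\in A$. Taking $\gamma e=e+a_4$, we see that $T(a_4,v)$ fixes $x$. So does its conjugate $T(a_4+ce,v)$, and hence so does $u_{cv}$, for every $c\in R$. Therefore the $s_v$ form a sign system on $Y$, with $K_x=\{v:u_vx=x\}$.

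It follows that $K_{\gamma x}=\gamma K_x$ for $\gamma\in\G_B$. The $G$-orbit of $e$ contains $a_i$ and $b_i$ for all $i\in A$, so \eqref{e:gen} shows that for $l\in B$,
\begin{equation}\label{e:K}
P_l\subset K_x\quad\Longleftrightarrow\quad \G_{A\cup\{l\}}\text{ fixes }x .
\end{equation}
Finally, the element $\iota\in\G_B$ that is $-1$ on $V$ is a square in $\G_B$, so $h\circ\iota=h$. Thus
\begin{equation}\label{e:flip}
s_v(\iota x)=h(\iota u_{-v}x)=-s_v(x).
\end{equation}

\begin{proposition}\label{p:sp}
If $n\ge6$, or if $n=5$ and $R=\Oo_S$, then $-1$ is not a sum of squares in $R$.
\end{proposition}

\begin{proof}
Restrict the system to the connected space $C=X_n\sm F$ and to $P_n\cong R^2$. As $\G_{[n-1]}$ fixes $X_n$, it follows from \eqref{e:K} that $P_n\not\subset K_x$ for $x\in C$. By \eqref{e:flip}, every $s_v$ has a zero in $C$, and no triple is a triangle at every point. So Proposition \ref{p:real}(B) applies if $R=\Oo_S$.

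For $n\ge6$ we verify (A). Given $v,w\in P_n$, put $\gamma=T(b_{n-1},v)T(a_{n-1},-w)\in\G_B$ and
$$v'=\gamma a_{n-1}=v+a_{n-1},\qquad w'=\gamma b_{n-1}=w+(1-\omega(v,w))b_{n-1}.$$
By \eqref{e:K}, the common zero set of $s_{v'}$ and $s_{w'}$ in $Y$ is $\gamma X_n$. This has codimension $2$, so its complement is connected. Lemma \ref{l:three} and \eqref{e:flip} show that $(v',w',-v'-w')$ is not a triangle at any point of $Y$. For $x\in C$ we have $P_{n-1}\subset K_x$, so $(v,w,-v-w)$ is not a triangle at $x$ either.
\end{proof}

\section{Arithmetic groups}\label{s:arith}

We can now put the pieces together.

\begin{theorem}\label{t:main}
Let $R$ be a commutative ring, let $n\ge5$, and let $\G$ be ${\rm E}(n,R)$ or ${\rm Ep}(2n,R)$, with $N=n$ or $2n$ respectively. Let $X$ be a $\Z/2$-acyclic $\Z/2$-homology manifold of dimension less than $2N$, or a generalized $\Z/2$-homology sphere of dimension less than $2N-1$. Suppose that $\G$ acts non-trivially on $X$ by homeomorphisms.
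\begin{enumerate}
\item The fixed set $X^\G$ is a $\Z/2$-acyclic homology manifold, respectively a generalized sphere, of codimension exactly $N$. (The empty set is the sphere of dimension $-1$.)
\item If $n\ge6$, or if $R$ is a ring of $S$-integers in a number field, then $-1$ is not a sum of squares in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
For acyclic $X$, this is Theorem \ref{t:fix} together with Propositions \ref{p:sl} and \ref{p:sp}. If $X$ is a generalized sphere, then its open cone is an acyclic manifold of dimension $\dim X+1$, and the fixed sets in the cone are the cones on the fixed sets in $X$. So (2) holds, and $X^\G=X^D$ has codimension $N$. It is a generalized sphere by Smith's theorem \cite[Section 4]{BV}.
\end{proof}

The bound on the dimension is sharp in both parts: consider the action on $\R^N\oplus\R^N$ when $R=\Z$, the action on $\C^N$ when $R=\Z[i]$, and their spheres of rays.

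\begin{corollary}\label{c:arith}
Let $\Oo_S$ be a ring of $S$-integers in a number field $k$ and let $n\ge5$. The least dimension of a $\Z/2$-acyclic homology manifold with a non-trivial action of $\SL(n,\Oo_S)$ or $\Sp(2n,\Oo_S)$ is as follows.
$$
\begin{array}{l|cc}
 & k\text{ has a real place} & k\text{ is totally imaginary}\\ \hline
\SL(n,\Oo_S) & n & 2n\\
\Sp(2n,\Oo_S) & 2n & 4n
\end{array}
$$
For generalized $\Z/2$-homology spheres, each entry is reduced by $1$. All of these minima are attained by linear actions.
\end{corollary}

\begin{proof}
Embeddings of $k$ in $\R$ or $\C$ provide the actions, and Theorem \ref{t:main}(1) gives the first column. If $k$ has no real place then it has no ordering, so $-1=\sum(c_i/m)^2$ with $c_i\in\Oo_S$ and $m$ a positive integer. Then $-1=\sum c_i^2+(m^2-1)\cdot1^2$ is a sum of squares in $\Oo_S$, and Theorem \ref{t:main}(2) gives the second column.
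\end{proof}

\begin{corollary}
Let $R$ be a finitely generated commutative ring and let $n\ge6$. Then $\G$ acts non-trivially on some space $X$ as in Theorem \ref{t:main} if and only if there is a ring homomorphism $R\to\R$.
\end{corollary}

\begin{proof}
Such a homomorphism gives an action on $\R^N$. Conversely, a ring in which $-1$ is not a sum of squares maps to a real closed field \cite[Theorem 4.3.7]{BCR}. If the ring is finitely generated, it then maps to $\R$ by Tarski's transfer principle.
\end{proof}

Some restriction on $n$ is needed. The group $\SL(4,\Z[i])$ maps onto $\SL(4,\F_2)\cong A_8$, which acts faithfully on $\R^7$. So $n\geq5$ cannot be weakened to $n\geq4$ in the first row of Corollary \ref{c:arith}. The second row fails for $n=3$, since $\Sp(6,\F_2)$ is a subgroup of the Weyl group of $E_7$.

\section{Questions}

The exceptional actions just described have finite image, which suggests the following.

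\begin{question}
Let $k$ be totally imaginary and let $n$ be $3$ or $4$. Can $\SL(n,\Oo_S)$ or $\Sp(2n,\Oo_S)$ act with infinite image on a contractible manifold of dimension less than $2N$?
\end{question}

Theorem \ref{t:fix} is not available in this range: $\SL(3,\Z)$ has no fixed point in its $5$-dimensional symmetric space. By contrast, Proposition \ref{p:real} makes no reference to a particular group, and one might hope to apply it to the other root systems.

\begin{question}
Let $\mathbb G$ be a Chevalley group of orthogonal or exceptional type whose smallest non-trivial complex representation has dimension $N$, and let $k$ be totally imaginary. If the rank is at least $5$, must every action of $\mathbb G(\Oo_S)$ on a contractible manifold of dimension less than $2N$ have finite image?
\end{question}

Like those of \cite{BV} and \cite{BGV}, our arguments begin with torsion, and they give no information about torsion-free subgroups of finite index.

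\end{document}
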